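\documentclass[11pt]{scrreprt}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Hypothesis}[Theorem]{Hypothesis}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Remark}[Theorem]{Remark}
\setlist[enumerate]{label=(\alph*),noitemsep}
\newcommand{\keys}[1]{\noindent\textit{\small #1}\par\medskip}
\newcommand{\A}{\mathcal A}\newcommand{\B}{\mathcal B}\newcommand{\C}{\mathcal C}
\newcommand{\D}{\mathcal D}\newcommand{\G}{\mathcal G}\newcommand{\Hh}{\mathcal H}
\newcommand{\J}{\mathcal J}\newcommand{\K}{\mathcal K}\newcommand{\M}{\mathcal M}
\newcommand{\N}{\mathcal N}\newcommand{\Rr}{\mathcal R}\newcommand{\Ss}{\mathcal S}
\newcommand{\T}{\mathcal T}\newcommand{\V}{\mathcal V}\newcommand{\X}{\mathcal X}
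\newcommand{\LL}{\mathfrak L}\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}\newcommand{\wto}{\rightharpoonup}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator{\sol}{sol}\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\ran}{ran}\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\sgn}{sgn}\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\grad}{grad}

\title{On weak limits of non-autonomous\\ evolutionary equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\chapter*{Preface}

The coefficients of a composite medium vary on a fine scale, and they may also change with time. As the scale shrinks, the solutions of the governing equations converge weakly at best. Does the limit satisfy a well-posed equation? Can that equation be found from the coefficients alone? We answer the first question affirmatively for non-autonomous evolutionary equations, without any compactness assumption on the spatial operator. For coefficients that do not oscillate in time, we show that the limit depends on the spatial operator exactly through its resolvent modulo compact operators.

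\addchap{Introduction}

Following Picard \cite{Pic09}, many linear problems of mathematical physics are written as
\begin{equation}\label{eq:evo}
 (\partial_t\M+\N+\A)u=f
\end{equation}
in a weighted space $L^2_\nu(\R;\X)$. The bounded operators $\M$ and $\N$ describe the material, and the m-accretive operator $\A$ contains the spatial derivatives. Waurick \cite[Theorem 3.4.6]{Wau16} proved well-posedness for time-dependent $\M$ and $\N$, provided that $\partial_t\M+\N$ is strictly positive and the commutator $\M'$ of $\partial_t$ with $\M$ is bounded.

His main result on the weak operator topology is \cite[Theorem 5.2.3]{Wau16}; see also \cite{Wau13}. Suppose that $\N=0$ and that $\dom(\A)$ embeds into $L^2_\nu(\R;\mathcal Y)$ with $\mathcal Y$ compactly embedded in $\X$. If $\M_n$ and $\M_n'$ are bounded and $\M_n\to\M$ weakly, then the solution operators converge weakly to $(\partial_t\M+\A)^{-1}$. The compactness assumption excludes Maxwell's equations, whose time-dependent case is listed as open in \cite[Section 5.6]{Wau16}.

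To our knowledge, the later abstract results all concern \emph{autonomous} coefficients and skew-selfadjoint $\A$. Buchinger, Skrepek and Waurick \cite{BSW} allow an infinite-dimensional kernel of $\A$, retain compactness on its complement, and replace weak convergence by convergence in the Schur topology of \cite{Wau18}; see also \cite{BFSW,BW26}. Burazin, Erceg and Waurick \cite{BEW} prove, with no compactness at all, that a subsequence of the solution operators converges to that of a possibly unbounded material law. These proofs freeze the Laplace variable, which cannot be done for time-dependent coefficients.

We replace $\partial_t\M+\N$ by an operator $\B\colon H^1_\nu\to H^{-1}_\nu$ that satisfies three inequalities. The resulting class $\LL$ of \emph{laws} contains the coefficients of \cite{Wau16} and those of \cite{BEW}. The results are as follows.

\begin{enumerate}[label=(\Roman*),itemsep=3pt]
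\item \emph{Compactness} (Theorems \ref{t:wp} and \ref{t:comp}). Let $\A$ be any m-accretive operator that commutes with time shifts. Then $(\B+\A)u=f$ is well-posed for each $\B\in\LL$, the solution operator determines $\B$, and the set of these solution operators is compact in the weak operator topology. In particular, $\N_n$ may oscillate arbitrarily in space and time.
\item \emph{Dependence on $\A$} (Theorem \ref{t:calkin}). Consider causal sequences that are \emph{steady}, a weak form of equicontinuity in time that holds in the convergence theorems of \cite{Wau16,BSW,BEW}. Two operators $\A$ and $\A'$ produce the same limits for all such sequences if and only if their resolvents differ by an operator that is compact in space.
\item \emph{Identification} (Theorem \ref{t:schur}). For such sequences, convergence of the solution operators is equivalent to a space-time version of Schur convergence if and only if the resolvent of $\A$ is a spatially compact perturbation of the relevant projection. For the zero projection this gives \cite[Theorem 5.2.3]{Wau16} and its converse. For the projection onto $\ker(\A)$ it covers Maxwell's equations with time-dependent coefficients.
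\end{enumerate}

Three examples show that the setting cannot be simplified. Limits of bounded material laws may be of second order in time (Example \ref{ex:order}), which confirms a conjecture in \cite{BEW}. Without a uniform commutator bound, even pointwise convergence of the coefficients does not determine the limit of the solutions (Example \ref{ex:comm}). Without steadiness, the limit may depend on all of $\A$ (Example \ref{ex:osc}).

Chapter \ref{ch:sol} contains the solution theory, Chapter \ref{ch:comp} the proof of (I), and Chapter \ref{ch:id} the proofs of (II) and (III). Each chapter closes with comments on the origin of the methods.

\section*{Notation}

We fix a separable complex Hilbert space $\X$ and $\nu>0$. On bounded sets of evolutionary mappings the weak topology does not depend on the weight \cite[Theorem 4.1.6]{Wau16}, so one weight suffices. Put $\Hh=L^2(\R,e^{-2\nu t}dt;\X)$. Its scalar product, and every duality extending it, is written $\ip{\cdot}{\cdot}$ and is anti-linear in the first argument. We write $Q_t$ for multiplication by the indicator function of $(-\infty,t)$, and $\tau_hf=f(\cdot+h)$.

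The operator $\D=\partial_t-\nu$ is skew-selfadjoint and $e^{h\D}=e^{-\nu h}\tau_h$. For $k\in\mathbb Z$, let $\Hh^k$ be the Sobolev space with norm $\|\phi\|_k=\|(1+\D)^k\phi\|$. For $0<|\eps|\le1$ set
\[
 \J_\eps=(1+\eps\D)^{-1}=\int_0^\infty e^{-s}e^{-s\eps\D}\,ds .
\]
On each $\Hh^k$, these operators are contractions tending strongly to $1$ as $\eps\to0$. They map $\Hh^k$ into $\Hh^{k+1}$, and they satisfy $\J_\eps^*=\J_{-\eps}$ and $\|(1-\J_\eps)\phi\|_{k-1}\le|\eps|\|\phi\|_k$.

An operator is \emph{causal} if it preserves the property of being supported in $[t_0,\infty)$, for every $t_0$. Its adjoint then preserves supports in $(-\infty,t_1]$. The operators $\J_\eps$ with $\eps>0$ are causal. A bounded, causal, shift-invariant operator $\K$ on $\Hh$ has a holomorphic \emph{symbol} $K\colon\{\Re z>\nu\}\to L(\X)$ with $\|K(z)\|\le\|\K\|$. This means that $\widehat{\K f}(z)=K(z)\hat f(z)$ whenever the support of $f\in\Hh$ is bounded below, where $\hat f(z)=\int e^{-zt}f(t)\,dt$. Every bounded holomorphic $K$ arises in this way, and we write $\K=K(\partial_t)$; see \cite{Wei91} and \cite[Section 1.2]{Wau16}.

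\chapter{Solution Theory}\label{ch:sol}

We introduce the class of laws and solve the associated equations. The essential point is that every estimate is measured in the energy norm of the law, because such estimates survive weak limits.

\section{Laws and Their Energy Spaces}
\keys{the class $\LL$ $\cdot$ energy space $\cdot$ commutator with the mollifier}

\begin{Definition}\label{d:law}
Let $c,\beta>0$ and $\gamma\ge0$. The set $\LL=\LL_{c,\beta,\gamma}$ consists of all $\B\in L(\Hh^1,\Hh^{-1})$ such that, with $\|\phi\|_\B^2:=\Re\ip{\phi}{\B\phi}$,
\begin{align}
 c\|\phi\|^2&\le\|\phi\|_\B^2,\tag{L1}\label{L1}\\
 \|\B\phi\|_{-1}^2&\le\beta\|\phi\|_\B^2,\tag{L2}\label{L2}\\
 |\ip{\psi}{[\B,\J_\eps]\phi}|&\le\gamma\|\psi\|_\B\|\phi\|_\B\tag{L3}\label{L3}
\end{align}
for all $\phi,\psi\in\Hh^1$ and $0<|\eps|\le1$. Elements of $\LL$ are called \emph{laws}. The \emph{energy space} $\V=\V_\B$ is the completion of $\Hh^1$ under $\|\cdot\|_\B$.
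\end{Definition}

\begin{Lemma}\label{l:energy}
Let $\B\in\LL$.
\begin{enumerate}
\item We have $\B^*\in\LL$ and $\|\cdot\|_{\B^*}=\|\cdot\|_\B\le\sqrt\beta\|\cdot\|_1$.
\item There are dense continuous inclusions $\Hh^1\subseteq\V\subseteq\Hh\subseteq\V^*\subseteq\Hh^{-1}$. On $\V$ and on $\V^*$, the operators $\J_\eps$ have norm at most $1+\gamma$ and tend strongly to $1$.
\item The operators $\B$ and $\B^*$ have norm at most $\sqrt\beta$ both from $\V$ to $\Hh^{-1}$ and from $\Hh^1$ to $\V^*$. The commutator $\C_\eps=[\B,\J_\eps]\colon\V\to\V^*$ has norm at most $\gamma$ and tends strongly to $0$.
\end{enumerate}
\end{Lemma}
\begin{proof}
(a) Condition \eqref{L2} says precisely that $1-\frac2\beta\J_1\B\J_1^*$ is a contraction in $\Hh$. It is therefore invariant under taking adjoints, as are \eqref{L1} and \eqref{L3}. The norm bound follows from $\|\phi\|_\B^2\le\|\phi\|_1\|\B\phi\|_{-1}$.

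(b) The operator $\mathcal W=2\J_\eps-1$ is unitary and $[\B,\mathcal W]=2\C_\eps$. Hence
\[
 \|\mathcal W\phi\|_\B^2\le\|\phi\|_\B^2+2\gamma\|\mathcal W\phi\|_\B\|\phi\|_\B\qquad(\phi\in\Hh^1).
\]
This gives $\|\mathcal W\phi\|_\B\le(1+2\gamma)\|\phi\|_\B$, and so the bound for $\J_\eps$ on $\V$. Strong convergence follows from the density of $\Hh^1$. Suppose that $\phi_k\in\Hh^1$ tends to $u$ in $\V$ and to $0$ in $\Hh$. Then $\J_\eps\phi_k\to0$ in $\Hh^1$, so $\J_\eps u=0$ in $\V$ for all $\eps$, and $u=0$. Thus $\V\subseteq\Hh$. The claims on $\V^*$ follow by duality and density.

(c) The bounds follow from (a), \eqref{L2}, \eqref{L3} and duality. For $\phi\in\Hh^1$, both $\B\J_\eps\phi$ and $\J_\eps\B\phi$ tend to $\B\phi$ in $\V^*$. Density gives the last claim.
\end{proof}

\section{Well-posedness and Causality}
\keys{spatial operators $\cdot$ Theorem \ref{t:wp} $\cdot$ strong resolvent convergence $\cdot$ the known classes of coefficients}

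\begin{Hypothesis}[on the spatial operator]\label{h:A}
The operator $\A$ is m-accretive in $\Hh$, and $\Rr=(1+\A)^{-1}$ commutes with all $\tau_h$.
\end{Hypothesis}

We call such an $\A$ a \emph{spatial operator}. It is \emph{causal} if $\Rr$ is causal, and we then denote the symbol of $\Rr$ by $R$. Every m-accretive operator in $\X$, applied pointwise in time, is an example. The operators of \cite[Hypothesis 5.1.1]{Wau16} are causal spatial operators by \cite[Proposition 3.2.8 and Theorem 3.4.6]{Wau16}.

If $\A$ is a spatial operator, so is $\A^*$, and both commute with $\J_\eps$. We use the test spaces
\[
 \T=\Hh^1\cap\dom(\A),\qquad\T_*=\Hh^1\cap\dom(\A^*).
\]
They are dense in $\Hh^1$, because $(1+\A/j)^{-1}\to1$ strongly in $\Hh^1$, and likewise for $\A^*$.

\begin{Theorem}\label{t:wp}
Assume Hypothesis \ref{h:A} and let $\B\in\LL$. For each $f\in\V^*$ there is exactly one $u\in\V$ with
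\begin{equation}\label{eq:weak}
 \ip{\psi}{\B u}+\ip{\A^*\psi}{u}=\ip{\psi}{f}\qquad(\psi\in\T_*).
\end{equation}
The operator $\Ss=\sol_\A(\B)\colon f\mapsto u$ is a contraction from $\V^*$ to $\V$, and $\|\Ss\|_{L(\Hh)}\le1/c$. Moreover:
\begin{enumerate}
\item $\J_\eps u\in\T$, and $(\B+\A)\J_\eps u=\J_\eps f+\C_\eps u\to f$ in $\V^*$ as $\eps\to0$.
\item For all $\phi\in\T$,
\begin{equation}\label{eq:minty}
 \|u\|_\B^2\le\Re\ip{u-\phi}{f-\A\phi}+\Re\ip{\phi}{\B u}.
\end{equation}
In particular $\|u\|_\B^2\le\Re\ip uf$, with equality if $\A$ is skew-selfadjoint.
\item $\Ss^*=\sol_{\A^*}(\B^*)$, and $\ip{g}{[\J_\eps,\Ss]f}=\ip{\Ss^*g}{\C_\eps\Ss f}$ for $f,g\in\Hh$.
\end{enumerate}
\end{Theorem}
\begin{proof}
Let $u\in\V$ satisfy \eqref{eq:weak}. Testing with $\J_\eps^*\psi$, $\psi\in\dom(\A^*)$, shows that $u_\eps=\J_\eps u$ lies in $\T$ and that $\A u_\eps=\J_\eps(f-\B u)$. Lemma \ref{l:energy} now gives (a). With $f_\eps=(\B+\A)u_\eps$ we have
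\[
 0\le\Re\ip{u_\eps-\phi}{\A(u_\eps-\phi)}
 =\Re\ip{u_\eps-\phi}{f_\eps-\A\phi}-\|u_\eps\|_\B^2+\Re\ip{\phi}{\B u_\eps},
\]
with equality in the skew-selfadjoint case. Letting $\eps\to0$ proves (b). Uniqueness and the norm bounds follow from the case $\phi=0$.

If $v\in\V$ annihilates $(\B+\A)\T\subseteq\V^*$, then $v$ solves the homogeneous equation for $(\B^*,\A^*)$, so $v=0$. Hence $(\B+\A)\T$ is dense in $\V^*$. Since $\|\phi\|_\B\le\|(\B+\A)\phi\|_{\V^*}$ on $\T$, existence follows by approximation.

The identity $\ip{(\B^*+\A^*)\psi}{\phi}=\ip{\psi}{(\B+\A)\phi}$ on $\T_*\times\T$ and density give the formula for $\Ss^*$. Applying $\Ss$ to the identity in (a) completes the proof of (c).
\end{proof}

\begin{Proposition}\label{p:tk}
Let $\A_j$ and $\A$ be spatial operators with $(1+\A_j)^{-1}\to(1+\A)^{-1}$ strongly. Then $\sol_{\A_j}(\B)f\to\sol_\A(\B)f$ in $\V$ for all $\B\in\LL$ and $f\in\V^*$.
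\end{Proposition}
\begin{proof}
By Theorem \ref{t:wp}(a) and the uniform bound, we may assume $f=(\B+\A)\phi$ with $\phi\in\J_\eps\T$. Then $\A\phi\in\Hh^1$, so $\phi_j=(1+\A_j)^{-1}(1+\A)\phi$ tends to $\phi$ in $\Hh^1$, and $\A_j\phi_j\to\A\phi$ in $\Hh$. Thus $(\B+\A_j)\phi_j\to f$ in $\V^*$, and the claim follows.
\end{proof}

A law $\B$ is called \emph{causal} if $\sol_0(\B)\in L(\Hh)$ is causal.

\begin{Lemma}\label{l:causal}
Let $\B\in\LL$ and let $\A$ be a spatial operator.
\begin{enumerate}
\item Let $\K$ be bounded, causal and shift-invariant, with $\A+\K$ accretive. If $\sol_\A(\B)$ is causal, so is $\sol_{\A+\K}(\B)$.
\item Let $\B$ and $\A$ be causal and $\Ss=\sol_\A(\B)$. If $f\in\Hh$ is supported in $[t_0,\infty)$, so are $\Ss f$ and $\B\Ss f$. If $g\in\Hh$ is supported in $(-\infty,t_1]$, so are $\Ss^*g$ and $\B^*\Ss^*g$.
\end{enumerate}
\end{Lemma}
\begin{proof}
(a) For $s\in[0,1]$ put $\Ss_s=\sol_{\A+s\K}(\B)$. If $|s'-s|\|\K\|<c$, then $\Ss_{s'}=\sum_{k\ge0}((s-s')\Ss_s\K)^k\Ss_s$. Finitely many such steps lead from $0$ to $1$.

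(b) By (a) with the law $1$, the resolvents $(j+\A)^{-1}$, $j\ge1$, are causal. Hence so are the Yosida approximations $\A_j=\A(1+\A/j)^{-1}$. By (a), each $\sol_{\A_j}(\B)$ is causal, and by Proposition \ref{p:tk} so is $\Ss$. Finally,
\[
 \B\Ss f=\lim_{\eps\downarrow0}\lim_{j\to\infty}(\J_\eps f-\A_j\J_\eps\Ss f)\quad\text{in }\Hh^{-1}.
\]
For the adjoints, use $\J_{-\eps}$ and $\A_j^*$.
\end{proof}

\begin{Example}[the coefficients of \cite{Wau16}]\label{ex:MN}
Let $\M,\M',\N\in L(\Hh)$ have norm at most $r$, with $\M\partial_t\subseteq\partial_t\M-\M'$. Put $\B=\partial_t\M+\N$ and assume
\[
 \Re\ip{Q_t\phi}{\B\phi}\ge c\|Q_t\phi\|^2\qquad(\phi\in\Hh^1,\ t\in\R).
\]
Then $\|\B\phi\|_{-1}\le(2+\nu)r\|\phi\|$ and $\C_\eps=\eps\partial_t\J_\eps\M'\J_\eps+[\N,\J_\eps]$. Hence $\B\in\LL_{c,\beta,\gamma}$ with $\beta=(2+\nu)^2r^2/c$ and $\gamma=(3+\nu)r/c$.

Here $\C_\eps\to0$ strongly in $\Hh$. So for $f\in\Hh$ the convergence in Theorem \ref{t:wp}(a) holds in $\Hh$, and $\sol_\A(\B)$ is the solution operator of \cite{Wau16}. For $\A=0$ the same approximation gives $c\|Q_tu\|\le\|Q_tf\|$. Thus $\B$ is causal.
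\end{Example}

\begin{Example}[the coefficients of \cite{BEW}]\label{ex:aut}
Let $\nu_0<\nu$, and let $F\colon\{\Re z>\nu_0\}\to L(\X)$ be holomorphic with $\Re F\ge c$ and $\|F(\nu)\|\le r$. Harnack's inequality for the functions $\Re\ip{x}{F(z)^{-1}x}$ gives
\[
 \Re F(\nu+i\xi)^{-1}\ge\frac{\kappa}{1+\xi^2}\Re F(\nu)^{-1}\ge\frac{\kappa c}{r^2(1+\xi^2)},
\]
where $\kappa>0$ depends only on $\nu-\nu_0$. So the multiplier $\B=F(\partial_t)$ belongs to $\LL_{c,\beta,0}$ with $\beta=r^2/(\kappa c)$. It is causal, because $F^{-1}$ is bounded and holomorphic.
\end{Example}

\section{Comments}

Conditions \eqref{L1} and \eqref{L2} are the bounds of Murat and Tartar \cite{Tar09}, taken in two different norms. The passage from weak to strong solutions by mollification is due to Friedrichs \cite{Fri44}, and the resolvents of $\partial_t$ serve this purpose in \cite[Chapter 3]{Wau16}. Proposition \ref{p:tk} is the usual Trotter--Kato argument. It answers the question on strong resolvent convergence in \cite[Section 5.6]{Wau16}. Approximation results for autonomous equations are in \cite{BSTW}.

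\chapter{Compactness}\label{ch:comp}

We show that $\LL$ is closed under weak limits of solution operators, whatever the spatial operator is. Two examples then explain the form of Definition \ref{d:law}.

\section{The Compactness Theorem}
\keys{$G$-convergence $\cdot$ recovery of the law $\cdot$ fluxes and energies $\cdot$ Theorem \ref{t:comp}}

\begin{Definition}
A sequence $(\B_n)_n$ in $\LL$ is said to \emph{$G_\A$-converge} to $\B\in\LL$ if $\sol_\A(\B_n)\to\sol_\A(\B)$ in the weak operator topology of $L(\Hh)$.
\end{Definition}

\begin{Theorem}\label{t:comp}
Assume Hypothesis \ref{h:A}.
\begin{enumerate}
\item The map $\sol_\A\colon\LL\to L(\Hh)$ is one-to-one. The law $\B$ is recovered from $\Ss=\sol_\A(\B)$ by
\begin{equation}\label{eq:recover}
 \ip{\psi}{(\B+\A)\phi}=\lim_{k\to\infty}\ip{\psi}{(k^{-1}+\Ss)^{-1}\phi}\qquad(\phi\in\T,\ \psi\in\T_*).
\end{equation}
\item Every sequence in $\LL_{c,\beta,\gamma}$ has a subsequence that $G_\A$-converges to an element of $\LL_{c,\beta,\gamma}$.
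\item Let $(\B_n)_n$ $G_\A$-converge to $\B$. For $f\in\Hh$ put $u_n=\sol_\A(\B_n)f$ and $u=\sol_\A(\B)f$. Then $\B_nu_n\wto\B u$ in $\Hh^{-1}$ and $\limsup_n\|u_n\|_{\B_n}\le\|u\|_\B$. If $\A$ is skew-selfadjoint, then $\|u_n\|_{\B_n}\to\|u\|_\B$.
\end{enumerate}
\end{Theorem}

\begin{proof}
Let $\B_n\in\LL$ and $\Ss_n=\sol_\A(\B_n)$. Since $\Hh$ is separable, we may pass to a subsequence such that $\Ss_n\to\Ss$ in the weak operator topology. Fix a free ultrafilter $\mathfrak U$ on $\mathbb N$. Limits in $n$ and in $k$ below are taken along $\mathfrak U$.

\emph{Step 1: what survives the limit.} For $f,g\in\Hh$ define the Hilbert seminorms
\[
 p(f)=\lim_n\|\Ss_nf\|_{\B_n},\qquad p_*(g)=\lim_n\|\Ss_n^*g\|_{\B_n}.
\]
The sequence $(\B_n\Ss_nf)_n$ is bounded in $\Hh^{-1}$. By \eqref{eq:weak} and the density of $\T_*$, it converges weakly, in the ordinary sense, to the element $\mathcal Ff$ determined by
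\begin{equation}\label{eq:F}
 \ip{\psi}{\mathcal Ff}+\ip{\A^*\psi}{\Ss f}=\ip{\psi}{f}\qquad(\psi\in\T_*).
\end{equation}
From \eqref{L1}--\eqref{L3} and Theorem \ref{t:wp}(b), (c) we obtain, for $\phi\in\T$,
\begin{gather}
 c\|\Ss f\|^2\le p(f)^2,\qquad\|\mathcal Ff\|_{-1}^2\le\beta p(f)^2,\label{eq:s1}\\
 p(f)^2\le\Re\ip{\Ss f-\phi}{f-\A\phi}+\Re\ip{\phi}{\mathcal Ff},\label{eq:s2}\\
 |\ip{g}{[\J_\eps,\Ss]f}|\le\gamma\,p_*(g)\,p(f).\label{eq:s3}
\end{gather}
The analogues of \eqref{eq:F}--\eqref{eq:s2} hold for $\Ss^*$, $\A^*$ and $p_*$. In particular $\Re\Ss\ge0$, so $\G_k=(k^{-1}+\Ss)^{-1}$ exists in $L(\Hh)$.

\emph{Step 2: construction of the law.} For $\phi\in\T$ put $f_k=\G_k\phi$ and $\phi_k=\Ss f_k$, so that $f_k=k(\phi-\phi_k)$. Then \eqref{eq:s2} and Young's inequality give
\begin{equation}\label{eq:pen}
 p(f_k)^2+\frac k2\|\phi_k-\phi\|^2\le\frac1{2k}\|\A\phi\|^2+\Re\ip{\phi}{\mathcal Ff_k}.
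\end{equation}
By \eqref{eq:s1}, the last term is at most $\sqrt\beta\|\phi\|_1p(f_k)$. Hence $p(f_k)$ is bounded, $\lim_kp(f_k)\le\sqrt\beta\|\phi\|_1$, and $\phi_k\to\phi$ in $\Hh$.

Define $\B\phi$ as the weak limit of $\mathcal Ff_k$ in $\Hh^{-1}$. It is linear in $\phi$ and $\|\B\phi\|_{-1}\le\beta\|\phi\|_1$, so $\B$ extends to an element of $L(\Hh^1,\Hh^{-1})$. By \eqref{eq:pen},
\begin{equation}\label{eq:pk}
 \lim_kp(\G_k\phi)^2\le\Re\ip{\phi}{\B\phi}.
\end{equation}
Together with \eqref{eq:s1}, this proves \eqref{L1} and \eqref{L2}. Inserting $f_k$ in \eqref{eq:F} gives \eqref{eq:recover} along $\mathfrak U$.

The same construction for the adjoints yields an operator $\B_*$ with $\ip{\G_k^*\psi}{\phi}\to\ip{(\B_*+\A^*)\psi}{\phi}$. Comparison with \eqref{eq:recover} shows $\B_*=\B^*$. Therefore
\begin{equation}\label{eq:gk}
 \Ss^*\G_k^*\psi\to\psi,\qquad\lim_kp_*(\G_k^*\psi)\le\|\psi\|_\B\qquad(\psi\in\T_*).
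\end{equation}
Since $[\G_k,\J_\eps]=\G_k[\J_\eps,\Ss]\G_k$, estimate \eqref{eq:s3} gives
\[
 |\ip{\psi}{[\G_k,\J_\eps]\phi}|\le\gamma\,p_*(\G_k^*\psi)\,p(\G_k\phi).
\]
The operators $\J_{\pm\eps}$ preserve $\T$ and $\T_*$ and commute with $\A$. So \eqref{eq:recover}, \eqref{eq:pk} and \eqref{eq:gk} yield \eqref{L3} on $\T_*\times\T$, and then on $\Hh^1\times\Hh^1$. Thus $\B\in\LL_{c,\beta,\gamma}$.

\emph{Step 3: $\Ss=\sol_\A(\B)$.} Let $f\in\Hh$ and $u=\Ss f$. Testing \eqref{eq:F} with $\J_\eps^*\psi$ shows $\J_\eps u\in\T$. Put
\[
 r_\eps=(\B+\A)\J_\eps u-\J_\eps f\in\V_\B^*,\qquad\ell_\eps(g)=\ip{g}{[\J_\eps,\Ss]f}.
\]
For $\psi\in\T_*$, \eqref{eq:recover} and \eqref{eq:gk} give
\[
 \lim_k\ell_\eps(\G_k^*\psi)=\lim_k\big(\ip{\psi}{\G_k\J_\eps u}-\ip{\Ss^*\G_k^*\psi}{\J_\eps f}\big)=\ip{\psi}{r_\eps}.
\]
By \eqref{eq:s3} and \eqref{eq:gk}, we get $\|r_\eps\|_{\V_\B^*}\le\gamma p(f)$.

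Let $\mathcal E$ be the Hilbert space obtained by completing $\Hh/\ker p_*$ under $p_*$. The functionals $\ell_\eps$ are uniformly bounded on $\mathcal E$ by \eqref{eq:s3}. As $\eps\to0$ they tend to $0$ at each point of $\Hh$, and hence at each point of $\mathcal E$. The bounded sequence $(\G_k^*\psi)_k$ has a weak limit $g_\psi\in\mathcal E$ along $\mathfrak U$. It follows that $\ip{\psi}{r_\eps}=\ell_\eps(g_\psi)\to0$. Thus $r_\eps\wto0$ in $\V_\B^*$, and
\[
 \J_\eps u=\sol_\A(\B)(\J_\eps f+r_\eps)\wto\sol_\A(\B)f .
\]
So $u=\sol_\A(\B)f$, which proves (b).

\emph{Step 4: proof of (a).} Apply the construction to a constant sequence $\B_n=\B_0$. Then $p(f)=\|\Ss f\|_{\B_0}$ and $\mathcal F=\B_0\Ss$. So $(\phi_k)_k$ is bounded in $\V_{\B_0}$ and converges weakly there to $\phi$. Consequently $\mathcal Ff_k=\B_0\phi_k\wto\B_0\phi$, that is, $\B=\B_0$. As $\mathfrak U$ is arbitrary, \eqref{eq:recover} holds as an ordinary limit, and it determines the law.

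\emph{Step 5: proof of (c).} Comparing \eqref{eq:F} with \eqref{eq:weak} gives $\mathcal Ff=\B u$. For $\phi\in\T$, inequality \eqref{eq:s2} can therefore be written as
\[
 p(f)^2\le\Re\ip{u-\phi}{f-(\B+\A)\phi}+\|u\|_\B^2-\|u-\phi\|_\B^2 .
\]
Take $\phi=\J_\eps u$ and let $\eps\to0$ to obtain $p(f)\le\|u\|_\B$, for every $\mathfrak U$. If $\A$ is skew-selfadjoint, then $\|u_n\|_{\B_n}^2=\Re\ip{u_n}{f}\to\Re\ip uf=\|u\|_\B^2$.
\end{proof}

\begin{Remark}
If $\A$ and all $\B_n$ are causal, then the limit $\sol_\A(\B)$ is causal, being a weak limit of causal operators. If $\A$ is induced by a skew-selfadjoint operator $A$ in $\X$, then the law $\B$ itself is causal. To see this, apply Lemma \ref{l:causal}(a) with $\K=-A\,1_{[-j,j]}(iA)$ and let $j\to\infty$ in Proposition \ref{p:tk}. For such $\A$, the causal laws thus form a compact class.
\end{Remark}

\section{On the Choice of the Class}
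\keys{limits of second order in time $\cdot$ the commutator bound cannot be omitted}

\begin{Example}\label{ex:order}
Let $\X=L^2(\R)$, let $\A$ be multiplication by $ix$, and put $\B_n=\partial_tM_n$ with $M_n(x)=1+\frac12\sgn\sin(nx)$. After Fourier--Laplace transformation, $\sol_\A(\B_n)$ is multiplication by $(zM_n(x)+ix)^{-1}$, where $z=\nu+i\xi$. The weak limit is multiplication by
\[
 \frac12\Big(\frac1{\frac32z+ix}+\frac1{\frac12z+ix}\Big)=\frac1{F(z)+ix},\qquad
 F(z)=z-\frac{z^2}{4(z+ix)} .
\]
Formula \eqref{eq:recover}, used on functions with compact support in $(\xi,x)$, gives $\B=F(\partial_t)$. Taking $x$ near $-\Im z$ shows that
\[
 \|F(z)\|_{L(\X)}\ge\frac{|z|^2}{4\Re z}-|z| .
\]
Hence $\B$ does not map $\Hh^1$ into $\Hh^{-s}$ for any $s<1$. In particular, it is not of the form $\partial_t\M+\N$ in Example \ref{ex:MN}. The limit material law $F(z)/z$ is unbounded on every right half-plane.
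\end{Example}

\begin{Example}\label{ex:comm}
Let $\X=L^2(\R)^2$ and $\A=\partial_x$. For $\ell=(0,1)^\top$ or $\ell=\frac12(1,\sqrt3)^\top$, the matrices
\[
 m_-=\diag(\tfrac12,\tfrac32),\qquad m_\ell=1+\ell\ell^\top,\qquad m_+=3
\]
satisfy $m_-\le m_\ell\le m_+$. Let $m$ be the continuous function that equals $m_-$ on $(-\infty,-2]$, $m_\ell$ on $[-1,1]$ and $m_+$ on $[2,\infty)$, and is affine in between. Put $M_n(t,x)=m(n(t-x))$.

Since $\frac12\le M_n\le3$ and $\partial_tM_n\ge0$, each $\B_n=\partial_tM_n$ is covered by Example \ref{ex:MN}. Conditions \eqref{L1} and \eqref{L2} hold with constants independent of $n$. Moreover, $M_n\to M$ almost everywhere, where $M=m_-$ for $t<x$ and $M=m_+$ for $t>x$. This limit does not depend on $\ell$.

Take $f=(0,f_2)$ with a non-zero $f_2\ge0$ in $C_c^\infty(\{t<x\})$, and let $u_n=\sol_\A(\B_n)f$. The equation is invariant under the shifts $(t,x)\mapsto(t+h,x+h)$, so $(\partial_t+\partial_x)u_n$ is bounded in $\Hh$. The function $j_n=(M_n-1)u_n$ satisfies
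\[
 \partial_tj_n=f-(\partial_t+\partial_x)u_n,\qquad(\partial_t+\partial_x)j_n=(M_n-1)(\partial_t+\partial_x)u_n .
\]
Hence $(j_n)_n$ is bounded in $H^1_{\rm loc}(\R^2)$. Near the line $t=x$, it takes values in $\mathbb C\ell$.

Let $u$ be a weak cluster point of $(u_n)_n$. Then $\partial_t(Mu)+\partial_xu=f$, and $j=(M-1)u\in H^1_{\rm loc}$ has a trace on $t=x$ with values in $\mathbb C\ell$. By causality, $u$ vanishes for large negative $t$. Integration along characteristics then gives
\[
 u_2(t,x)=\int_0^\infty f_2(t-\tfrac32s,x-s)\,ds\qquad(t<x).
\]
So the trace of $j_2$ is not zero, and the two choices of $\ell$ lead to different functions $u$. If we alternate between them, the coefficients converge boundedly almost everywhere, but the solutions do not converge weakly. Thus Theorem \ref{t:comp} has no counterpart based on \eqref{L1} and \eqref{L2} alone.
\end{Example}

\section{Comments}

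For bounded coefficients, compactness is proved by defining the limit as $\Ss^{-1}-\A$ on the range of $\Ss$. This is Tartar's argument, carried over to Friedrichs systems in \cite{BV14,BEW23} and applied frequency by frequency in \cite{BEW}. In our setting that range need not lie in $\Hh^1$, which is why we use the penalization $\G_k$ and need Step 3. The functions $\Ss_n\G_k\phi$ play the part of Tartar's oscillating test functions, and \eqref{eq:minty} is an inequality of Minty type. For scalar equations with time-dependent coefficients, the classical references are \cite{ZKO81} in the parabolic case and \cite{CS78} in the hyperbolic case.

The computation in Example \ref{ex:order} is the known memory effect for oscillating transport equations \cite{AHZ89,Tar09}. In the arXiv version of \cite{BEW}, Corollary 3.5 shows that limits of bounded material laws grow at most linearly, and Remark 3.6 conjectures that they need not be bounded. The example confirms this and shows that linear growth occurs. Non-uniqueness for hyperbolic equations with discontinuous coefficients, the mechanism behind Example \ref{ex:comm}, is discussed in \cite{HS68}.

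\chapter{Identification of the Limit}\label{ch:id}

We now ask how the limit law depends on $\A$. The two main theorems are stated first. They rest on a single compensated compactness result, and we end with an application to Maxwell's equations.

\section{Steady Sequences and the Partial Inverse}
\keys{steady sequences $\cdot$ the operator $\Pi(\B)$ $\cdot$ Theorem \ref{t:calkin} $\cdot$ Theorem \ref{t:schur}}

Some restriction on oscillations in time is unavoidable, as the next example shows.

\begin{Example}\label{ex:osc}
Let $\A$ be induced by an m-accretive operator $A$ in $\X$, and let $\B_n=1+\frac12\sgn\sin(nt)$. This is Example \ref{ex:MN} with $\M=0$. The solution operators converge weakly to
\[
 \tfrac12\big((\tfrac32+A)^{-1}+(\tfrac12+A)^{-1}\big)=\big(1-\tfrac14(1+A)^{-1}+A\big)^{-1}.
\]
The limit law is $1-\frac14(1+A)^{-1}$. So distinct operators $A$ give distinct limits, even if $\X=\mathbb C$.
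\end{Example}

\begin{Definition}\label{d:steady}
A sequence $(\B_n)_n$ in $\LL$ is \emph{steady} if there is a function $\omega$ with $\omega(\eps)\to0$ as $\eps\downarrow0$ such that
\[
 \|\B_n(1-\J_\eps)u\|_{-2}\le\omega(\eps)\|u\|_{\B_n}\qquad(n\in\mathbb N,\ u\in\V_{\B_n},\ 0<\eps\le1).
\]
\end{Definition}

\begin{Remark}\label{r:steady}
(a) Every sequence of laws commuting with $\J_\eps$ is steady, with $\omega(\eps)=\sqrt\beta\,\eps$. This covers Example \ref{ex:aut}.

(b) Let $\B_n=\partial_t\M_n+\N_n$ be as in Example \ref{ex:MN}, with $c$ and $r$ fixed. Then $(\B_n)_n$ is steady provided that $\sup_n\|\tau_h\N_n\tau_{-h}-\N_n\|\to0$ as $h\to0$. Indeed,
\[
 \M_n(1-\J_\eps)=\eps(\D\M_n-\M_n')\J_\eps,\qquad
 \N_n(1-\J_\eps)=(1-\J_\eps)\N_n-[\N_n,\J_\eps],
\]
and the integral formula for $\J_\eps$ shows that $\sup_n\|[\N_n,\J_\eps]\|\to0$.
\end{Remark}

\begin{Theorem}\label{t:calkin}
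Let $\A$ and $\A'$ be causal spatial operators, with resolvent symbols $R$ and $R'$. The following are equivalent.
\begin{enumerate}[label=(\roman*)]
\item $R(z)-R'(z)$ is compact in $\X$ for all $\Re z>\nu$.
\item For all $c,\beta,\gamma$, a steady sequence of causal laws in $\LL_{c,\beta,\gamma}$ $G_\A$-converges to $\B$ if and only if it $G_{\A'}$-converges to $\B$.
\end{enumerate}
\end{Theorem}

For operators $A,A'$ in $\X$, condition (i) says that $(1+A)^{-1}-(1+A')^{-1}$ is compact.

To state the second theorem, let $\X=\X_0\oplus\X_1$ be an orthogonal decomposition with projections $\pi_0,\pi_1$. Put $\Hh_i=\pi_i\Hh$ and $\Hh_i^k=\pi_i\Hh^k$.

\begin{Lemma}\label{l:Pi}
Let $\B\in\LL$. For each $(f_0,\phi_1)\in\Hh_0\times\Hh_1^1$ there is exactly one $w\in\V_\B$ with
\begin{equation}\label{eq:mixed}
 \pi_0\B w=f_0,\qquad\pi_1w=\phi_1 .
\end{equation}
It satisfies $\|w\|_\B\le c^{-1/2}\|f_0\|+2\sqrt\beta\|\phi_1\|_1$. Define the \emph{partial inverse}
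\[
 \Pi(\B)\colon\Hh_0\times\Hh_1^1\to\Hh_0\times\Hh_1^{-1},\qquad(f_0,\phi_1)\mapsto(\pi_0w,\pi_1\B w).
\]
Then $\Pi$ is one-to-one on $\LL$. If $\B$ is causal and $f_0,\phi_1$ are supported in $[t_0,\infty)$, then so are $w$ and $\B w$.
\end{Lemma}
\begin{proof}
The compression $\B_{00}=\pi_0\B|_{\Hh_0^1}$ is a law over $\X_0$. Its energy space is $\V_0=\V_\B\cap\Hh_0$, by Lemma \ref{l:energy}(b). By Lemma \ref{l:energy}(c), $\pi_0\B\phi_1\in\V_0^*$ has norm at most $\sqrt\beta\|\phi_1\|_1$. Theorem \ref{t:wp} now gives the unique solution
\[
 w=\phi_1+\sol_0(\B_{00})(f_0-\pi_0\B\phi_1)
\]
and the estimate.

Let $\mathcal W$ be the set of all these $w$. It is dense in $\V_\B$. Indeed, for $\phi\in\Hh^1$ take $\phi_1=\pi_1\phi$ and let $f_0\in\Hh_0$ tend to $\pi_0\B\phi$ in $\V_0^*$; then $w\to\phi$. By Lemma \ref{l:energy},
\[
 \|w\|_\B^2=\lim_{\eps\to0}\Re\ip{\J_\eps w}{\J_\eps\B w}=\Re\ip{\pi_0w}{f_0}+\Re\ip{\phi_1}{\pi_1\B w}.
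\]
So $\Pi(\B)$ determines $\mathcal W$, the energy norm on $\mathcal W$, and $\B|_{\mathcal W}$. Hence it determines $\V_\B$ and $\B$.

For the last claim put $w^j=\sol_{j\pi_1}(\B)(f_0+j\phi_1)$. By Lemma \ref{l:causal}, $w^j$ and $\B w^j$ are supported in $[t_0,\infty)$. Inequality \eqref{eq:minty} with $\phi=\phi_1$ shows that $(w^j)_j$ is bounded in $\V_\B$. Hence $\B w^j=f_0+j(\phi_1-\pi_1w^j)$ is bounded in $\Hh^{-1}$. Every weak cluster point of $(w^j)_j$ therefore solves \eqref{eq:mixed} and equals $w$.
\end{proof}

In block notation,
\begin{equation}\label{eq:block}
 \Pi(\B)=\begin{pmatrix}\B_{00}^{-1}&-\B_{00}^{-1}\B_{01}\\ \B_{10}\B_{00}^{-1}&\B_{11}-\B_{10}\B_{00}^{-1}\B_{01}\end{pmatrix}.
\end{equation}
These are the four operators that define the Schur topology of \cite{Wau18}, now acting in space-time.

\begin{Theorem}\label{t:schur}
Let $\A$ be a causal spatial operator. The following are equivalent.
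\begin{enumerate}[label=(\roman*)]
\item $R(z)-\pi_0$ is compact in $\X$ for all $\Re z>\nu$.
\item For all $c,\beta,\gamma$, a steady sequence $(\B_n)_n$ of causal laws in $\LL_{c,\beta,\gamma}$ $G_\A$-converges to $\B\in\LL_{c,\beta,\gamma}$ if and only if $\Pi(\B_n)\to\Pi(\B)$ in the weak operator topology.
\end{enumerate}
\end{Theorem}

\begin{Remark}
If $\X_0=\{0\}$, then $\Pi(\B)=\B$. Under \cite[Hypothesis 5.2.1]{Wau16}, $\Rr$ maps boundedly into $L^2_\nu(\R;\mathcal Y)$. So $R(z)\in L(\X,\mathcal Y)$ is compact in $\X$, and (i) holds with $\pi_0=0$. By Remark \ref{r:steady}(b) we recover \cite[Theorem 5.2.3]{Wau16}, together with its converse.

If $A$ is skew-selfadjoint and $\dom(A)\cap\ker(A)^\perp$ embeds compactly into $\X$, as in \cite{BSW}, then (i) holds with $\X_0=\ker(A)$.
\end{Remark}

\section{Compensated Compactness}
\keys{commutators along a steady sequence $\cdot$ compactness in space $\cdot$ Proposition \ref{p:cc}}

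In this section $\eps\in(0,1]$ unless stated otherwise, $\chi_\eps=\J_\eps^3$, and $\V_n=\V_{\B_n}$. The first lemma shows that the commutator can be neglected in the limit.

\begin{Lemma}\label{l:comm}
Assume Hypothesis \ref{h:A}, and let $(\B_n)_n$ be steady. Let $g\in\Hh$, $v_n=\sol_\A(\B_n)^*g$, and $w_n\in\V_n$ with $\sup_n\|w_n\|_{\B_n}<\infty$. Then, for every free ultrafilter $\mathfrak U$,
\[
 \lim_{\eps\downarrow0}\lim_{n\to\mathfrak U}\ip{v_n}{[\B_n,\chi_\eps]w_n}=0 .
\]
\end{Lemma}
\begin{proof}
Let $\widetilde\V$ be the Hilbert space ultraproduct of the $\V_n$. It consists of the bounded sequences $x=(x_n)_n$ modulo null sequences, with norm $\lim_{\mathfrak U}\|x_n\|_{\B_n}$. The operators $\J_\eps$, $0<|\eps|\le1$, act termwise on $\widetilde\V$ with norm at most $1+\gamma$. By \eqref{L3}, the forms
\[
 C_\eps(x,y)=\lim_{n\to\mathfrak U}\ip{x_n}{[\B_n,\J_\eps]y_n}
\]
are bounded by $\gamma$.

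\emph{Step 1: $\J_\eps$ converges strongly on $\widetilde\V$ to a projection $P$, as $\eps\to0$ from either side.} We have $(\eps-1)\J_\eps\J_1=\eps\J_\eps-\J_1$. This shows that $\J_\eps\J_1\to\J_1$ in norm, that $\ran\J_\eps\subseteq\ran\J_1$, and that $\ker\J_1\subseteq\ker\J_\eps$. Let $y$ be a weak cluster point of $\J_\eps x$. Then $y\in\overline{\ran}\,\J_1$ and $\J_1(x-y)=0$. Hence $\J_\eps x=\J_\eps y\to y=:Px$.

\emph{Step 2: $C_\eps(Px,y)\to0$ as $\eps\downarrow0$, for all $x,y\in\widetilde\V$.} Since $Px=\lim_{\delta\to0}\J_\delta^2x$, it suffices to replace $Px$ by a sequence $(\psi_n)_n$ that is bounded in $\Hh^2$. For such a sequence,
\[
 \ip{\psi_n}{[\B_n,\J_\eps]y_n}=-\ip{\psi_n}{\B_n(1-\J_\eps)y_n}+\ip{(1-\J_\eps^*)\psi_n}{\B_ny_n}.
\]
By steadiness and \eqref{L2}, the modulus is at most $(\omega(\eps)+\sqrt\beta\,\eps)\|\psi_n\|_2\|y_n\|_{\B_n}$.

\emph{Step 3: $Pv=v$ for $v=(v_n)_n$.} Put $y^\eps=(1-\J_{-\eps}^2)v$. By Theorem \ref{t:wp}(a) for the adjoint equation, applied twice,
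\[
 y_n^\eps=\sol_\A(\B_n)^*\big((1-\J_{-\eps}^2)g-[\B_n^*,\J_{-\eps}^2]v_n\big).
\]
We use the energy inequality and $[\B_n,\J_\eps^2]=\J_\eps[\B_n,\J_\eps]+[\B_n,\J_\eps]\J_\eps$ to obtain
\[
 \|y^\eps\|^2\le c^{-1/2}\|y^\eps\|\,\|(1-\J_{-\eps}^2)g\|_{\Hh}+|C_\eps(\J_{-\eps}v,y^\eps)|+|C_\eps(v,\J_\eps y^\eps)| .
\]
As $\eps\downarrow0$, Step 1 gives $y^\eps\to(1-P)v$, $\J_{-\eps}v\to Pv$ and $\J_\eps y^\eps\to0$. By Step 2, the right-hand side tends to $0$. Hence $(1-P)v=0$.

The inner limit in the lemma equals $\sum_{j=0}^2C_\eps(\J_{-\eps}^jv,\J_\eps^{2-j}w)$. It tends to $0$ by Steps 1--3.
\end{proof}

\begin{Lemma}\label{l:loc}
Let $\K$ be bounded, causal and shift-invariant, with $K(z)$ compact for all $\Re z>\nu$. Let $x_n\wto x$ in $\Hh$, with all $x_n$ supported in $[t_0,\infty)$. Then $Q_{t_1}\J_\eps\K x_n\to Q_{t_1}\J_\eps\K x$ in $\Hh$ for every $t_1$.
\end{Lemma}
\begin{proof}
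We may assume $x=0$. On the line $\Re z=\nu+1$, the transforms $\hat x_n(z)$ are uniformly bounded and tend weakly to $0$ at each point. Thus $K(z)\hat x_n(z)\to0$ in norm. The symbol $(1+\eps(z-\nu))^{-1}$ of $\J_\eps$ is square integrable on this line. By dominated convergence and Plancherel's theorem, $\J_\eps\K x_n\to0$ in $L^2_{\nu+1}$. These functions are supported in $[t_0,\infty)$, and the two weights are comparable on $[t_0,t_1]$.
\end{proof}

\begin{Proposition}\label{p:cc}
Let $\A$ be a causal spatial operator, and let $(\B_n)_n$ be a steady sequence of causal laws that $G_\A$-converges to $\B$. Let $\Rr'$ be bounded, causal and shift-invariant, with $R(z)-R'(z)$ compact for all $\Re z>\nu$. Let $w_n\in\V_n$ with $\sup_n\|w_n\|_{\B_n}<\infty$, and put $h_n=\B_nw_n$. Assume that
\begin{enumerate}
\item $w_n\wto w$ in $\Hh$ and $h_n\wto h$ in $\Hh^{-1}$, with all supports in $[t_0,\infty)$;
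\item $w_n=\Rr'(w_n-h_n)+d$ for a fixed $d\in\Hh$;
\item $\sup_\eps\Re\ip{\chi_\eps w}{\chi_\eps h}<\infty$.
\end{enumerate}
Then $w\in\V_\B$ and $h=\B w$.
\end{Proposition}
\begin{proof}
Let $g\in\Hh$ be supported in $(-\infty,t_1]$. Put $v_n=\sol_\A(\B_n)^*g$ and $v=\sol_\A(\B)^*g$, and set
\[
 p_n=w_n-h_n,\qquad q_n=v_n-\B_n^*v_n .
\]
By Theorem \ref{t:comp}(c) for the adjoints, $q_n\wto v-\B^*v$ in $\Hh^{-1}$ and $\limsup_n\|v_n\|_{\B_n}\le\|v\|_\B$. By Lemma \ref{l:causal}, $q_n$ is supported in $(-\infty,t_1]$. The equation for $v_n$ reads $v_n=\Rr^*(q_n+g)$ in $\Hh^{-1}$. With (b), this gives
\begin{align*}
 \ip{v_n}{[\B_n,\chi_\eps]w_n}
 &=\ip{\B_n^*v_n}{\chi_\eps w_n}-\ip{v_n}{\chi_\eps h_n}
 =\ip{v_n}{\chi_\eps p_n}-\ip{q_n}{\chi_\eps w_n}\\
 &=\ip{\J_\eps^*q_n}{\J_\eps(\Rr-\Rr')\J_\eps p_n}+\ip{g}{\chi_\eps\Rr p_n}-\ip{q_n}{\chi_\eps d}.
\end{align*}
The last two terms converge by weak convergence. In the first term, $\J_\eps^*q_n$ converges weakly in $\Hh$ and is supported in $(-\infty,t_1]$. So Lemma \ref{l:loc}, with $x_n=\J_\eps p_n$, allows us to pass to the limit there too. The weak limits satisfy the same algebraic relations. Hence
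\[
 \lim_n\ip{v_n}{[\B_n,\chi_\eps]w_n}=\ip{v}{r_\eps},\qquad r_\eps:=\B\chi_\eps w-\chi_\eps h\in\V_\B^* .
\]
By Lemma \ref{l:energy}, it follows that
\[
 |\ip{v}{r_\eps}|\le3\gamma(1+\gamma)^2\|v\|_\B\sup_n\|w_n\|_{\B_n},
\]
and Lemma \ref{l:comm} gives $\ip{v}{r_\eps}\to0$. The admissible $g$ are dense in $\V_\B^*$, so the corresponding $v$ are dense in $\V_\B$. Thus $r_\eps$ is bounded in $\V_\B^*$ and tends weakly to $0$. Finally,
\[
 \|\chi_\eps w\|_\B^2=\Re\ip{\chi_\eps w}{\chi_\eps h}+\Re\ip{\chi_\eps w}{r_\eps}.
\]
By (c), $\chi_\eps w$ is bounded in $\V_\B$, so $w\in\V_\B$. Letting $\eps\downarrow0$ in the definition of $r_\eps$ gives $\B w=h$.
\end{proof}

\section{Proofs of the Main Theorems}
\keys{sufficiency of compactness $\cdot$ a perturbation of rank two}

\begin{proof}[Proof of Theorem \ref{t:calkin}, (i)$\Rightarrow$(ii)]
Let $(\B_n)_n$ $G_\A$-converge to $\B$. Let $f\in\Hh$ have support bounded below, and put $w_n=\sol_{\A'}(\B_n)f$ and $h_n=\B_nw_n$. Every subsequence has a further subsequence along which $w_n\wto w$ and $h_n\wto h$. Conditions (a) and (b) of Proposition \ref{p:cc} hold by Lemma \ref{l:causal} and the equation, with $\Rr'=(1+\A')^{-1}$ and $d=\Rr'f$.

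In the limit, $h+\A'w=f$ in the sense of \eqref{eq:weak}. Hence $\chi_\eps h=\chi_\eps f-\A'\chi_\eps w$, and (c) follows from the accretivity of $\A'$. So $w\in\V_\B$ and $h=\B w$, that is, $w=\sol_{\A'}(\B)f$. Such $f$ are dense, so $(\B_n)_n$ $G_{\A'}$-converges to $\B$. The converse follows by symmetry.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:schur}, (i)$\Rightarrow$(ii)]
Let $(\B_n)_n$ $G_\A$-converge to $\B$. Let $f_0,\phi_1$ have supports bounded below, let $w_n$ solve \eqref{eq:mixed} for $\B_n$, and put $h_n=\B_nw_n$. Pass to weak limits $w,h$ along a subsequence. By Lemma \ref{l:Pi}, conditions (a) and (b) of Proposition \ref{p:cc} hold with $\Rr'=\pi_0$ and $d=f_0+\phi_1$. Condition (c) holds because $\pi_0h=f_0$ and $\pi_1w=\phi_1$ give
\[
 \Re\ip{\chi_\eps w}{\chi_\eps h}\le\|w\|\|f_0\|+\|\phi_1\|_1\|h\|_{-1}.
\]
Thus $w$ solves \eqref{eq:mixed} for $\B$, and $h=\B w$. The data considered are dense and the $\Pi(\B_n)$ are uniformly bounded. Hence $\Pi(\B_n)\to\Pi(\B)$.

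Conversely, let $\Pi(\B_n)\to\Pi(\B)$. By Theorem \ref{t:comp}, every subsequence has a further subsequence that $G_\A$-converges to some $\B'\in\LL$. The first part gives $\Pi(\B')=\Pi(\B)$, and Lemma \ref{l:Pi} gives $\B'=\B$.
\end{proof}

\begin{proof}[Proof of (ii)$\Rightarrow$(i) in both theorems]
For Theorem \ref{t:schur}, put $R'=\pi_0$. Suppose that $K=R(z_0)-R'(z_0)$ is not compact. Choose unit vectors $x_n\wto0$ with $\inf_n\|Kx_n\|>0$, and put $y_n=Kx_n/\|Kx_n\|$, so that $y_n\wto0$. By Montel's theorem, we may assume that
\[
 \ip{y_n}{R(z)x_n}\to\alpha(z),\qquad\ip{y_n}{R'(z)x_n}\to\alpha'(z).
\]
The limits are holomorphic and bounded by $1$, and $\alpha(z_0)\ne\alpha'(z_0)$. Fix a unit vector $e\in\X$ and define
\[
 \B_n=1+\tfrac14\big(\ip e\cdot\,x_n+\ip{y_n}\cdot\,e\big),\qquad
 \B_\alpha=1-\tfrac1{16}\alpha(\partial_t)\ip e\cdot\,e .
\]
Define $\B_{\alpha'}$ likewise. All of these are causal laws in $\LL_{1/2,2,0}$, and $(\B_n)_n$ is steady.

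Let $w_n=\sol_\A(\B_n)f$, where $f$ has support bounded below, and let $w_n\wto w$ along a subsequence. Then $w_n=\Rr(w_n-\B_nw_n)+d$ with $d=\Rr f$. For each $\Re z>\nu$ this means
\[
 \hat w_n(z)=\hat d(z)-\tfrac14\ip{e}{\hat w_n(z)}R(z)x_n-\tfrac14\ip{y_n}{\hat w_n(z)}R(z)e .
\]
Since $\hat w_n(z)\wto\hat w(z)$ and $y_n\wto0$, we obtain
\[
 \ip{y_n}{\hat w_n(z)}\to-\tfrac14\alpha(z)\ip{e}{\hat w(z)}.
\]
Hence $\B_nw_n\wto\B_\alpha w$, and $w=\sol_\A(\B_\alpha)f$. So $(\B_n)_n$ $G_\A$-converges to $\B_\alpha$.

The same computation with $R'$ applies to $\sol_{\A'}(\B_n)f$, or to the solutions of \eqref{eq:mixed}. It shows that $(\B_n)_n$ $G_{\A'}$-converges to $\B_{\alpha'}$, or that $\Pi(\B_n)\to\Pi(\B_{\alpha'})$, respectively. Since $\B_\alpha\ne\B_{\alpha'}$ and limits are unique, (ii) fails.
\end{proof}

\section{Maxwell's Equations with Time-dependent Coefficients}
\keys{arbitrary domains $\cdot$ degenerate dielectricity $\cdot$ $H$-convergence at each time}

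Let $\Omega\subseteq\R^3$ be open and $\X=L^2(\Omega)^6$. Let $\curl_0$ carry the electric boundary condition, and put
\[
 A=\begin{pmatrix}0&-\curl\\ \curl_0&0\end{pmatrix},\qquad
 \B_n=\partial_t\begin{pmatrix}a_n&0\\0&b_n\end{pmatrix}+\begin{pmatrix}\sigma_n&0\\0&0\end{pmatrix}.
\]
Here $a_n$, $b_n$ and $\sigma_n$ are the dielectricity, the permeability and the conductivity.

\begin{Hypothesis}\label{h:max}
The functions $a_n,b_n,\partial_ta_n,\partial_tb_n,\sigma_n$ are bounded in $L^\infty(\R\times\Omega)^{3\times3}$, uniformly in $n$. The matrices $a_n,b_n$ are selfadjoint and non-negative, and
\[
 \nu a_n+\tfrac12\partial_ta_n+\Re\sigma_n\ge c,\qquad\nu b_n+\tfrac12\partial_tb_n\ge c .
\]
\end{Hypothesis}

The dielectricity may vanish on parts of space-time, as in the eddy-current approximation. Integration by parts shows that the $\B_n$ are covered by Example \ref{ex:MN}, with constants independent of $n$.

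\begin{Corollary}\label{c:max}
Assume Hypothesis \ref{h:max}.
\begin{enumerate}
\item A subsequence of $(\B_n)_n$ $G_A$-converges to a unique causal law.
\item Let $\Omega$ be a bounded Lipschitz domain, and let the $\sigma_n\colon\R\to L^\infty(\Omega)^{3\times3}$ be uniformly equicontinuous. Put $\X_0=\ker(A)$. Then $(\B_n)_n$ $G_A$-converges to $\B$ if and only if $\Pi(\B_n)\to\Pi(\B)$ weakly.
\item In addition, let $\Omega$ be simply connected with connected complement, let $\sigma_n=0$, and let $a_n,b_n\ge m>0$. Let $a,b$ satisfy the same assumptions. Then $(\B_n)_n$ $G_A$-converges to $\partial_t\diag(a,b)$ if and only if, for every $t\in\R$, $a_n(t)$ $H$-converges to $a(t)$ and $b_n(t)$ $H$-converges to $b(t)$.
\end{enumerate}
\end{Corollary}
\begin{proof}
Part (a) is Theorem \ref{t:comp} and the remark following it. For (b), the Picard--Weber--Weck theorem \cite{Pic84} states that $\dom(A)\cap\ker(A)^\perp$ embeds compactly into $\X$. So Theorem \ref{t:schur} applies, by Remark \ref{r:steady}(b).

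For (c), put $M_n=\diag(a_n,b_n)$. The solution of \eqref{eq:mixed} is $w=\phi_1+M_{n,00}^{-1}(\partial_t^{-1}f_0-M_{n,01}\phi_1)\in\Hh^1$. Hence
\[
 \Pi(\B_n)=\diag(1,\partial_t)\,\Pi(M_n(\cdot))\,\diag(\partial_t^{-1},1),
\]
where $\Pi(M_n(t))\in L(\X)$ is the matrix \eqref{eq:block} formed from $M_n(t)$. These matrices are bounded and Lipschitz in $t$, uniformly in $n$. Their weak convergence in space-time is therefore equivalent to weak convergence for each $t$.

Finally, $\ker(A)=\grad H_0^1(\Omega)\times\grad H^1(\Omega)$. For uniformly bounded and uniformly positive matrix fields on such $\Omega$, $H$-convergence is equivalent to weak convergence of the matrices \eqref{eq:block}, formed with respect to either of these two subspaces of $L^2(\Omega)^3$. This is the main result of \cite{Wau18}, as restated in \cite[Theorem 2.4]{BSW}. The claim follows from (b).
\end{proof}

\section{Comments}

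For autonomous coefficients and skew-selfadjoint $A$ with compact resolvent modulo its kernel, the passage from Schur convergence to convergence of the solution operators is the main theorem of \cite{BSW}. The converse passage is noted in \cite{BEW}; see also \cite{BW26}. We have not found Theorem \ref{t:calkin}, or the necessity of condition (i) in Theorem \ref{t:schur}, in the literature, even for autonomous coefficients. Particular examples in which compactness or the commutator bound cannot be dropped are given in \cite{Wau13}, and Example \ref{ex:osc} is of that kind.

Proposition \ref{p:cc} follows the pattern of the div-curl argument of Murat and Tartar \cite{Tar09}. Using causality to localize in time is the idea behind the weak-strong principle \cite[Theorem 5.2.5]{Wau16}. Step 1 of Lemma \ref{l:comm} is the ergodic theorem for pseudo-resolvents \cite[Section VIII.4]{Yos80}.

Some questions are not settled here. Steadiness cannot be omitted from Theorems \ref{t:calkin} and \ref{t:schur}, but we do not claim that it is necessary for an individual sequence. We do not determine which elements of $\LL$ are limits of local coefficients for a given $\A$, and we obtain no rates of convergence.

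\begin{thebibliography}{BSTW}
\bibitem[AHZ89]{AHZ89} Y. Amirat, K. Hamdache and A. Ziani. Homog\'en\'eisation d'\'equations hyperboliques du premier ordre et application aux \'ecoulements miscibles en milieu poreux. \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 6 (1989), 397--417.
\bibitem[BEW]{BEW} K. Burazin, M. Erceg and M. Waurick. Evolutionary equations are $G$-compact. arXiv:2311.12213.
\bibitem[BEW23]{BEW23} K. Burazin, M. Erceg and M. Waurick. $G$-convergence of Friedrichs systems revisited. arXiv:2307.01552.
\bibitem[BFSW]{BFSW} A. Buchinger, S. Franz, N. Skrepek and M. Waurick. Homogenisation for Maxwell and friends. arXiv:2409.07084.
\bibitem[BSTW]{BSTW} A. Buchinger, C. Seifert, S. Trostorff and M. Waurick. Spatial approximation for evolutionary equations. arXiv:2512.15354.
\bibitem[BSW]{BSW} A. Buchinger, N. Skrepek and M. Waurick. Weak operator continuity for evolutionary equations. arXiv:2309.09499.
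\bibitem[BV14]{BV14} K. Burazin and M. Vrdoljak. Homogenisation theory for Friedrichs systems. \emph{Commun. Pure Appl. Anal.} 13 (2014), 1017--1044.
\bibitem[BW26]{BW26} A. Buchinger and M. Waurick. A very short course on the Schur topology. arXiv:2604.01803.
\bibitem[CS78]{CS78} F. Colombini and S. Spagnolo. On the convergence of solutions of hyperbolic equations. \emph{Comm. Partial Differential Equations} 3 (1978), 77--103.
\bibitem[Fri44]{Fri44} K. O. Friedrichs. The identity of weak and strong extensions of differential operators. \emph{Trans. Amer. Math. Soc.} 55 (1944), 132--151.
\bibitem[HS68]{HS68} A. E. Hurd and D. H. Sattinger. Questions of existence and uniqueness for hyperbolic equations with discontinuous coefficients. \emph{Trans. Amer. Math. Soc.} 132 (1968), 159--174.
\bibitem[Pic84]{Pic84} R. Picard. An elementary proof for a compact imbedding result in generalized electromagnetic theory. \emph{Math. Z.} 187 (1984), 151--164.
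\bibitem[Pic09]{Pic09} R. Picard. A structural observation for linear material laws in classical mathematical physics. \emph{Math. Methods Appl. Sci.} 32 (2009), 1768--1803.
\bibitem[Tar09]{Tar09} L. Tartar. \emph{The General Theory of Homogenization}. Springer, 2009.
\bibitem[Wau13]{Wau13} M. Waurick. Continuous dependence on the coefficients for a class of non-autonomous evolutionary equations. arXiv:1308.5566.
\bibitem[Wau16]{Wau16} M. Waurick. \emph{On the continuous dependence on the coefficients of evolutionary equations}. Habilitation thesis, TU Dresden, 2016. arXiv:1606.07731.
\bibitem[Wau18]{Wau18} M. Waurick. Nonlocal $H$-convergence. \emph{Calc. Var. Partial Differential Equations} 57 (2018), no. 159. arXiv:1804.02026.
\bibitem[Wei91]{Wei91} G. Weiss. Representation of shift-invariant operators on $L^2$ by $H^\infty$ transfer functions: an elementary proof, a generalization to $L^p$, and a counterexample for $L^\infty$. \emph{Math. Control Signals Systems} 4 (1991), 193--203.
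\bibitem[Yos80]{Yos80} K. Yosida. \emph{Functional Analysis}. Sixth edition, Springer, 1980.
\bibitem[ZKO81]{ZKO81} V. V. Zhikov, S. M. Kozlov and O. A. Oleinik. $G$-convergence of parabolic operators. \emph{Russian Math. Surveys} 36 (1981), no. 1, 9--60.
\end{thebibliography}
\end{document}
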